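\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\DeclareFontEncoding{OT2}{}{}
\newcommand{\Sha}{\mbox{\fontencoding{OT2}\fontfamily{wncyr}\fontseries{m}\fontshape{n}\selectfont Sh}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\s}{\mathcal}
\newcommand{\Ov}{\mathcal O_v}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\sa}{\mathrm{sa}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Res}{Res}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[Duality for complexes over function fields]{Arithmetic duality for complexes of commutative group schemes over function fields}
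\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over a global function field, we prove Cassels--Tate duality for all commutative algebraic groups, affine or not and smooth or not, and for a class of two-term complexes containing all 1-motives. We show that the same statement is false for arbitrary bounded complexes, and that it becomes true in every degree once the local conditions on the dual side are enlarged.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the function field of a smooth projective curve $X$ over a finite field of characteristic $p$. Gonz\'alez-Avil\'es \cite{GA} proved two duality theorems for $p$-primary Tate--Shafarevich groups over $K$. One concerns finite group schemes. The other concerns Deligne 1-motives and follows the work of Harari and Szamuely \cite{HS}. The finite case was developed further in \cite{Ce,DH1}, and Rosengarten \cite{Ro} extended it to all affine commutative algebraic groups. Demarche and Harari \cite{DH2} treated two-term complexes of tori. For general commutative algebraic groups we know only of the local theorems of \cite{GA2}. The global problem is raised in \cite[\S2]{GA3}.

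Call a commutative $K$-group scheme \emph{admissible} if it is locally of finite type and its group of geometric components is finitely generated. A bounded complex $C$ of admissible groups has a dual $C^*$, obtained by applying $(\tau_{\le1}R\sHom(-,\Gm))[1]$ to each term (see Section 3). For a complex $F$ of fppf sheaves, set
$$
\Sha^i(K,F)=\Ker\Big[H^i(K,F)\to\prod_vH^i(K_v,F)\Big].
$$

\begin{theorem}\label{A}
Let $M=(Y\overset{u}{\to}G)$ be a complex of admissible groups in degrees $-1$ and $0$ such that the identity component of $\Ker u$ is affine. There is a canonical pairing
$$
\Sha^1(K,M)\times\Sha^1(K,M^*)\to\Q/\Z,
$$
and its kernel on each side is the maximal divisible subgroup. If the abelian part $A$ of $G$ has finite $\Sha^1(K,A)$, then it is a perfect pairing of finite groups.
\end{theorem}

The abelian part is defined after Lemma \ref{struct}. Taking for $M$ a finite group scheme or a 1-motive gives dualities as in the two main theorems of \cite{GA}. Taking $(0\to G)$ and $(G\to0)$ with $G$ affine gives both of Rosengarten's dualities. The case $M=(0\to G)$ covers every commutative algebraic group $G$.

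One would like the same statement for all complexes in all degrees. To obtain it, one side must be modified. Let $\Sha^j_\wedge(K,C^*)$ be the group of torsion classes in $H^j(K,C^*)$ which are orthogonal to $H^{1-j}(K_v,C)$ for every $v$. It generalizes the torsion part of the group $\Sha^0_\wedge$ used for 1-motives in \cite{GA,HS}.

\begin{theorem}\label{B}
For every bounded complex $C$ of admissible groups and every $i\in\Z$, there is a pairing of torsion groups, functorial in $C$,
$$
\Sha^i(K,C)\times\Sha^{2-i}_\wedge(K,C^*)\to\Q/\Z,
$$
and its kernel on each side is the maximal divisible subgroup. The $n$-torsion of $\Sha^i(K,C)$ is finite for every $n\ge1$.
\end{theorem}

Neither the hypothesis in Theorem \ref{A} nor the modification in Theorem \ref{B} can be omitted, even for the $p$-primary parts.

\begin{theorem}\label{C}
For every $K$ and every prime $\ell$, including $\ell=p$, there is a semi-abelian variety $G$ over $K$ such that $M=(G\to0)$ satisfies $\Sha^1(K,M^*)=0$ and $\Sha^1(K,M)/\ell\ne0$.
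\end{theorem}

We also give two applications which address problems posed in \cite[\S2]{GA3}. Corollary \ref{affine} is an unconditional perfect duality, with a Poitou--Tate sequence, for bounded complexes of affine groups. Corollary \ref{BM} shows that the Brauer--Manin obstruction controls the Hasse principle and strong approximation for torsors under any commutative algebraic group whose abelian part has finite $\Sha^1$. The closest earlier results are \cite{HS2,Ha} for semi-abelian varieties over number fields and \cite{Do} for affine groups.

We do not prove that the divisible subgroups in Theorem \ref{A} vanish; for abelian varieties this is the Tate--Shafarevich conjecture. We also do not compare our pairing with earlier constructions.

Sections 2 and 3 contain preliminaries and the definition of $C^*$. In Section 4 we study the cone of the map from global to adelic cohomology, which plays the role of the id\`ele class group in Tate's method \cite[I.4]{Mi}. Section 5 contains the main new step, a compactness statement proved by a countability argument. It makes it unnecessary to topologize the cohomology of $C^*$. Theorems \ref{A} and \ref{B} are proved in Section 6, and Theorem \ref{C} in Section 7.

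\section{Preliminaries}

All group schemes are commutative, and \emph{algebraic} means of finite type. Cohomology is hypercohomology on the big fppf site. For a place $v$ of $K$ we write $K_v$, $\Ov$ and $k(v)$ for the completion, its ring of integers and its residue field. The ad\`ele ring is $\A_K$. For a group scheme $G$ we put $G^d=\sHom(G,\Gm)$.

For an abelian group $B$, let $B_n$ be its $n$-torsion subgroup, $B/n=B/nB$ and $B^D=\Hom(B,\Q/\Z)$. The group $B^D/n=(B_n)^D$ is profinite. We call $B$ \emph{small} if it has finite rank and every $B_n$ is finite. In that case every $B/n$ is finite and $\bigcap_nnB$ is the maximal divisible subgroup of $B$. Subgroups, quotients and extensions of small groups are small.

A \emph{lattice} is an \'etale group scheme locally isomorphic to some $\Z^r$. If $G$ is admissible, let $G^\tau$ be the inverse image of the torsion subgroup of $\pi_0(G)$. It is algebraic and $G/G^\tau$ is a lattice. Closed subgroups of admissible groups, and quotients by them, are admissible.

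\begin{lemma}\label{struct}
Let $G$ be an admissible group over a field $k$ of characteristic $p$.
\begin{enumerate}
\item[(a)] $G$ is a closed subgroup of a smooth admissible group, and $H^j(k,G)$ is torsion for $j\ge1$. Some positive multiple of the identity of $G/G^\tau$ lifts to a homomorphism $G/G^\tau\to G$.
\item[(b)] For all sufficiently divisible $n$, the group $nG^\tau$ is a semi-abelian variety $G^{\sa}$ independent of $n$.
\item[(c)] For every $n$, the groups $G_n$ and $G/nG$ are algebraic. An algebraic group of finite exponent is affine and is a successive extension of finite group schemes and copies of $\Ga$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The quotient of $G$ by a large Frobenius kernel $I$ is smooth. The finite group $I$ embeds in a smooth affine group, and the push-out of $G$ along this embedding is smooth. The second assertion holds for $I$ and for $G/I$, hence for $G$. It implies the third, since $\Ext^1(\Lambda,G^\tau)=H^1(k,\sHom(\Lambda,G^\tau))$ for a lattice $\Lambda$.

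(b) We may assume $k$ algebraically closed. By Chevalley's theorem, $G^0_{\rm red}$ is an extension of a semi-abelian variety by a unipotent group, which is killed by some $m\ge1$. Then $S=mG^0_{\rm red}$ is semi-abelian and $G^\tau/S$ has finite exponent. If $n$ kills $G^\tau/S$, then $nG^\tau=S$.

(c) The first assertion is clear for $G^\tau$ and for lattices, hence for $G$. An algebraic group of finite exponent is affine by Chevalley's theorem. Up to finite groups it is smooth, connected and unipotent, and the quotient of such a group by a large Frobenius kernel is split.
\end{proof}

The \emph{abelian part} of $G$ is the quotient $A$ of $G^{\sa}$ by its maximal torus. The composite $G^\tau\overset{n}{\to}G^{\sa}\to A$ is surjective with affine kernel.

We use the following two known theorems.

\begin{theorem}[{\cite[\S\S1.2, 2.2]{Ro}}]\label{ros}
Let $G$ be an affine algebraic $K$-group.
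\begin{enumerate}
\item[(a)] $\sExt^1(G,\Gm)=0$.
\item[(b)] For $a=0,1,2$, the cup product $H^a(K_v,G)\times H^{2-a}(K_v,G^d)\to\Q/\Z$ is a perfect pairing of locally compact groups once $H^0$ is replaced by its profinite completion. The group $G^d(K_v)$ is finitely generated.
\item[(c)] If $\s G$ is a flat affine model of $G$ of finite type over an open subset of $X$, then $H^1(\Ov,\s G)\to H^1(K_v,G)$ is injective for almost all $v$.
\item[(d)] The sum of the local pairings induces $\A_K/K\simeq H^2(K,\Ga^d)^D$.
\end{enumerate}
\end{theorem}

Part (d) is Rosengarten's Poitou--Tate sequence for $\Ga$, since $\A_K/K$ is profinite.

\begin{theorem}[{\cite{GA,Ce}}]\label{PT}
Let $N$ be a finite $K$-group scheme, and let $P^i(N)$ be the restricted product of the groups $H^i(K_v,N)$. The groups $\Sha^2(K,N)$ and $\Sha^1(K,N^d)$ are finite and dual to each other. The rows
$$
H^i(K,N)\to P^i(N)\to H^{2-i}(K,N^d)^D\qquad(i=0,1,2),
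$$
whose second maps are sums of local pairings, join into a nine-term exact sequence beginning and ending with $0$.
\end{theorem}

Complexes of arbitrary length require vanishing in all higher degrees. For $j\le3$ the first assertion below is in \cite[Ch.~2]{Ro}. The use of polynomial units and semiperfect rings follows the treatment of formal Witt vectors in the theory of sheared Witt vectors; see \cite{HL}.

\begin{lemma}\label{van}
For any field $k$ of characteristic $p$, we have $H^j(k,\Ga^d)=0$ for $j\neq2$. If $k=K$ or $K_v$, and $G$ is an algebraic $K$-group of finite exponent, then $H^j(k,G)=H^j(k,G^d)=0$ for $j\ge3$.
\end{lemma}

\begin{proof}
For a $k$-algebra $R$, let $N(R)$ be the fibre of the map $R\Gamma(R[x],\Gm)\to R\Gamma(R,\Gm)$ given by $x=0$. Put $\s L(R)=H^0N(R)=1+x\,{\rm Nil}(R)[x]$. Let $R_{\rm perf}$ be the direct limit of $R$ under Frobenius, and let $\Phi(R)$ be the fibre of $N(R)\to N(R_{\rm perf})$.

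The perfection of an fppf cover is a filtered limit of fppf covers, so $\Phi$ satisfies fppf descent. We have $H^0\Phi=\s L$. If Frobenius is surjective on $R$, then $R_{\rm perf}=R_{\rm red}$. In that case $H^j\Phi(R)=0$ for $j\ge1$, because the higher cohomology of $\Gm$ on affine schemes is insensitive to nilpotents. Every $R$ maps to such a ring by a filtered limit of fppf covers, and $H^j\Phi$ commutes with these limits. So the sheafification of $\Phi$ is $\s L$, and $R\Gamma(k,\s L)=\Phi(k)$. Finally $N(k_{\rm perf})$ is acyclic, by Galois descent from $\bar k$. Hence $H^j(k,\s L)=H^jN(k)$.

These groups are $p$-primary torsion, as $\s L$ is, and they vanish for $j\le1$. The scheme $\A^1_k$ is reduced and has \'etale $p$-cohomological dimension at most $1$. Therefore $p$ is surjective on $H^2(\A^1_k,\Gm)$ and injective on $H^j(\A^1_k,\Gm)$ for $j\ge3$. Thus $H^j(k,\s L)$ is zero for $j\ne2$ and $p$-divisible for $j=2$.

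Let $\widehat W$ be the sheaf of Witt vectors whose components are nilpotent and almost all zero. The Artin--Hasse exponential identifies $\widehat W$ with a direct summand of $\s L$, and the kernel of the Frobenius $F$ of $\widehat W$ with $\Ga^d$ \cite[V, \S4]{DG}. The map $F$ is an epimorphism of sheaves. It is surjective on $H^2(k,\widehat W)$ because $p=FV$. This proves the first assertion. The second is known for finite groups, and follows in general from Lemma \ref{struct}(c) and Theorem \ref{ros}(a).
\end{proof}

\section{Generalities on complexes of group schemes}

Let $\s D$ be the homotopy category of bounded complexes of admissible $K$-groups, localized at the maps which are quasi-isomorphisms of complexes of sheaves. It is triangulated. Every object is isomorphic to a complex of smooth groups. Indeed, going from left to right, embed each term in a smooth group and replace the next term by the push-out. The process ends because a quotient of a smooth group is smooth.

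Fix an injective resolution $I$ of $\Gm$, put $J=\tau_{\le1}I$, and define
$$
C^*=\sHom^\bullet(C,J)[1].
$$
For a single group, $\sHom^\bullet(G,J)=\tau_{\le1}R\sHom(G,\Gm)$. The truncation is needed because the higher $\sExt$ sheaves need not vanish in characteristic $p$.

\begin{lemma}\label{dual}
If $G'$ is a closed subgroup of an admissible group $G$, then $\sExt^1(G,\Gm)\to\sExt^1(G',\Gm)$ is surjective. Consequently $C\mapsto C^*$ is a contravariant triangulated functor from $\s D$ to the derived category of sheaves.
\end{lemma}

\begin{proof}
Write $E(-)=\sExt^1(-,\Gm)$. Since $E(G)=E(G^\tau)$, we may assume $G$ algebraic. Choose a surjection with affine kernel from $G$ to an abelian variety $A$. Let $P$ be the image of $G'$ and let $B=P^{\sa}$. Then $B$ is an abelian subvariety of $A$ and $P/B$ is finite. By Theorem \ref{ros}(a), $E(P)\to E(B)$ is injective and $E(P)\to E(G')$ is surjective. By the Barsotti--Weil formula \cite{RR}, $E(A)\to E(B)$ is the surjection of dual abelian varieties. Hence $E(A)\to E(G')$ is surjective, and it factors through $E(G)$.

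It follows that $\sHom^\bullet(-,J)$ preserves short exact sequences of admissible groups. An acyclic complex is spliced from such sequences, so its dual is acyclic.
\end{proof}

If $G$ is affine algebraic or a lattice, then $G^*=G^d[1]$. For $M$ as in Theorem \ref{A}, the lemma and Theorem \ref{ros}(a) give $\s H^1(M^*)=0$, so that $M^*=\tau_{\le0}R\sHom(M,\Gm[1])$. For a 1-motive this is Deligne's dual \cite[\S1]{Jo}.

The inclusion $J\subset I$ turns a class $x\in H^{1-i}(K,C^*)$ into a morphism $C\to\Gm[2-i]$ in the derived category of sheaves, and similarly over $K_v$. Applying this morphism gives the local pairings
$$
(\,\cdot\,,\cdot\,)_v\colon H^i(K_v,C)\times H^{1-i}(K_v,C^*)\to{\rm Br}\,K_v=\Q/\Z.
$$

If the cohomology sheaves of $C$ are algebraic groups, then its cycles and boundaries are admissible, so its truncations lie in $\s D$. Let $\s D_f\subset\s D$ consist of the complexes whose cohomology sheaves are algebraic groups of finite exponent. By Lemma \ref{struct}(c), it is the triangulated subcategory generated by $\Ga$ and the finite group schemes. Each of its objects is killed by a positive integer. For every $C$, it contains the cone $C_{/n}$ of $n\colon C\to C$.

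A morphism $f\colon C_0\to C$ in $\s D$ is an \emph{isogeny} if its cone lies in $\s D_f$. If $n$ kills the cone, then there is $g\colon C\to C_0$ with $fg=n$, and $g$ is an isogeny by the octahedral axiom. So being isogenous is an equivalence relation.

\begin{lemma}\label{isog}
\begin{enumerate}
\item[(a)] A bounded complex of affine algebraic groups is isogenous to a direct sum of shifts of tori.
\item[(b)] A complex $M$ as in Theorem \ref{A} is isogenous to $T[1]\oplus M'\oplus\Lambda_0$. Here $T$ is a torus, $\Lambda_0$ is a lattice, and $M'$ is a 1-motive whose abelian part is a quotient of that of $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Pass to the subcomplex of maximal tori, and use that tori are semisimple up to isogeny.

(b) Put $S_1=Y^{\sa}$ and $S=G^{\sa}$. By Lemma \ref{struct} there are lattices $\Lambda\subset Y$ and $\Lambda_0\subset G$, with $u(\Lambda)\subset S$, which map by isogenies to the kernel and the cokernel of $Y/Y^\tau\to G/G^\tau$. Let $M_1=(S_1\times\Lambda\to S)$. Then $M_1\oplus\Lambda_0\to M$ is an isogeny.

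By hypothesis, $\Ker(u|_{S_1})$ is an extension of a finite group by a torus $T$. Hence $M_1/T[1]$ maps by an isogeny to the 1-motive $M'=(\Lambda\to S/u(S_1))$. It remains to find a morphism $M_1\to T[1]$ in $\s D$ which restricts to a nonzero integer on $T[1]$.

The map $S_1/T\to S$ has finite kernel, and so has the induced map of abelian parts. Extensions of tori by $T$ are torsion, so Poincar\'e reducibility shows that $\Ext^1(S,T)\to\Ext^1(S_1/T,T)$ has torsion cokernel. Thus there are an extension $\tilde S$ of $S$ by $T$ and a lift $\tilde u\colon S_1\to\tilde S$ of $u$ which is multiplication by some $m\ge1$ on $T$. After shrinking $\Lambda$, we may lift $u$ on $\Lambda$ as well. Then $M_1$ is quasi-isomorphic to
$$
T\times S_1\times\Lambda\to\tilde S,\qquad(t,s,y)\mapsto t+\tilde u(s)+\tilde u(y).
$$
The subcomplex $T[1]$ embeds here by $t\mapsto(-mt,t,0)$, so the first projection is the required morphism.
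\end{proof}

\section{The Poitou--Tate exact sequence}

An admissible group $G$ is determined by $G^\tau$, the lattice $G/G^\tau$ and a torsor under the algebraic group $\sHom(G/G^\tau,G^\tau)$. So it has a \emph{model} over some nonempty open $U\subset X$, namely an extension of a lattice by a flat separated group scheme of finite type. Homomorphisms, equalities between them and short exact sequences also extend after shrinking $U$. If $\s C$ is a model of a complex $C$, then
\begin{equation}\label{lim}
\begin{gathered}
H^r(K,C)=\varinjlim_{V\subset U}H^r(V,\s C),\\
\Hom_{D(K)}(C,\Gm[r])=\varinjlim_{V\subset U}\Hom_{D(V)}(\s C,\Gm[r]),
\end{gathered}
\end{equation}
where $D(-)$ is the derived category of sheaves. The first formula reduces to \'etale cohomology of smooth groups. For the second we may assume that $C$ is a lattice or an algebraic group. For a lattice it is the first formula for the dual torus. For a model $\s G$ of an algebraic group, the Breen--Deligne resolution \cite[\S2]{RR} expresses both sides through finitely many groups $H^q(\s G^s,\Gm)$, and these commute with the limit.

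Using an injective resolution of $\s C$, form the complex
$$
\mathbf P(C)=\varinjlim_{V\subset U}\Big(\prod_{v\notin V}R\Gamma(K_v,C)\times\prod_{v\in V}R\Gamma(\Ov,\s C)\Big),
$$
and let $\mathbf Q(C)$ be the cone of $\varinjlim_VR\Gamma(V,\s C)\to\mathbf P(C)$. Their cohomology groups $P^i(C)$ and $Q^i(C)$ are cohomological functors on $\s D$, and there is an exact sequence
\begin{equation}\label{les}
\cdots\to H^i(K,C)\to P^i(C)\to Q^i(C)\to H^{i+1}(K,C)\to\cdots.
\end{equation}
Since $H^3(K,\Gm)=0$, the sum of the invariants identifies $Q^2(\Gm)$ with $\Q/\Z$. By \eqref{lim}, a class $x\in H^{1-i}(K,C^*)$ gives a morphism $\s C\to\Gm[2-i]$ over some $V$, and hence a map $Q^i(C)\to Q^2(\Gm)$. This defines
$$
\theta^i_C\colon Q^i(C)\to H^{1-i}(K,C^*)^D.
$$
These maps are natural in $C\in\s D$ and compatible with shifts up to sign. As ${\rm Br}\,\Ov=0$, the class $x$ is orthogonal to $H^i(\Ov,\s C)$ for all $v\in V$, and
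\begin{equation}\label{sum}
\theta^i_C(c)(x)=\sum_v(c_v,x)_v\qquad\text{for }c=(c_v)\in P^i(C).
\end{equation}

\begin{theorem}\label{theta}
\begin{enumerate}
\item[(a)] If $C\in\s D_f$, then every $\theta^i_C$ is bijective.
\item[(b)] For any $C\in\s D$ and $n\geq1$, the map $Q^i(C)/n\to(H^{1-i}(K,C^*)_n)^D$ is injective. The kernel of $\theta^i_C$ is divisible and its cokernel is torsion-free.
\end{enumerate}
\end{theorem}

\begin{proof}
(a) By the five lemma it suffices to treat $\Ga$ and finite group schemes. The group $Q^i(\Ga)$ is $\A_K/K$ for $i=0$ and zero otherwise. So Theorem \ref{ros}(d) and Lemma \ref{van} settle $\Ga$.

Let $N$ be one of $\alpha_p$, $\Res_{L/K}\Z/\ell$ and $\Res_{L/K}\mu_\ell$, with $L/K$ finite separable and $\ell$ any prime. Then $\Sha^1(K,N)=0$. For $\alpha_p$ and $\mu_p$ this holds because completions are separable extensions. In the other cases it follows from Chebotarev's theorem, after adjoining $\mu_\ell$ when $\ell\ne p$. The list is stable under Cartier duality, so $\Sha^2(K,N)=0$ as well. The rows of Theorem \ref{PT} are therefore short exact. By \eqref{les} and \eqref{sum}, $\theta^i_N$ is bijective for $0\le i\le2$. In other degrees both sides vanish.

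Now let $\s N$ be the class of finite \'etale groups killed by $\ell$, or that of finite multiplicative groups killed by $p$. Each $N\in\s N$ embeds in a product $N_1$ of groups of the above list, with $N_1/N\in\s N$. Suppose that $\theta^j$ is bijective on $\s N$ for $j<i$, as is true for $i=0$. The four lemma, applied to $0\to N\to N_1\to N_1/N\to0$, shows that $\theta^i$ is injective on $\s N$. Using this for $N_1/N$, the four lemma then shows that $\theta^i_N$ is surjective. This proves (a) on $\s N$. Every finite group scheme is a successive extension of such groups and copies of $\alpha_p$.

(b) Write $E^i(C)=H^{1-i}(K,C^*)^D$. The maps $\theta$ send the exact sequence
\begin{equation}\label{kum}
0\to Q^i(C)/n\to Q^i(C_{/n})\to Q^{i+1}(C)_n\to0
\end{equation}
to its analogue for $E$, bijectively in the middle. So, in every degree, $\theta_C$ is injective modulo $n$ and surjective on $n$-torsion.

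If $\theta(a)=0$, write $a=nb$ and $\theta(b)=\theta(c)$ with $nc=0$. Then $a=n(b-c)$ with $b-c\in\Ker\theta$. If $ny=\theta(a)$, write $a=nb$. Then $y-\theta(b)$ is $n$-torsion, so $y$ lies in the image of $\theta$.
\end{proof}

\section{Complexes over open affine subschemes of $X$}

We first relate \eqref{les} to the Tate--Shafarevich groups.

\begin{proposition}\label{inj}
Let $\s C$ be a model of $C$. For almost all $v$, the maps $H^i(\Ov,\s C)\to H^i(K_v,C)$ are injective. Consequently
$$
\Sha^i(K,C)=\Coker\big[P^{i-1}(C)\to Q^{i-1}(C)\big].
$$
\end{proposition}

\begin{proof}
We discard finitely many places as needed, and denote groups and their models by the same letter.

Let $G$ be algebraic. Then $H^a(\Ov,G)=0$ for $a\ge2$, since this holds for finite flat groups \cite[III.7]{Mi} and for smooth groups of finite type. The map $H^a(\Ov,G)\to H^a(K_v,G)$ is injective for $a=0$. For $a=1$, write $G$ as an extension of an abelian variety $A$ by an affine group. Injectivity then follows from Theorem \ref{ros}(c), because $A(\Ov)=A(K_v)$ and $H^1(\Ov,A)=0$.

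Next let $D$ be a complex whose cohomology sheaves $\s H^j$ are algebraic groups. Then $H^i(\Ov,\tau_{\le i-2}D)=0$. Over both $\Ov$ and $K_v$ there is an exact sequence $0\to H^1(\s H^{i-1})\to H^i(\tau_{\ge i-1}D)\to H^0(\s H^i)$. Hence
\begin{equation}\label{trunc}
H^i(\Ov,D)\to H^i(K_v,\tau_{\ge i-1}D)\quad\text{is injective.}
\end{equation}

Now let $C$ be arbitrary. By Maschke's theorem, the complex of lattices $C/C^\tau$ has an isogeny to a sum $\Lambda=\bigoplus_j\Lambda_j[-j]$ of shifted lattices. The fibre $D$ of $C\to\Lambda$ has algebraic cohomology sheaves. Since $\Lambda_j$ is unramified and torsion-free, $H^a(\Ov,\Lambda_j)\to H^a(K_v,\Lambda_j)$ is injective for all $a$ and bijective for $a\le1$.

Suppose that $c\in H^i(\Ov,C)$ vanishes over $K_v$. Then $c$ comes from some $d\in H^i(\Ov,D)$, and over $K_v$ we have $d=\sum_j\partial y_j$ with $y_j\in H^{i-1-j}(K_v,\Lambda_j)$. The $y_j$ with $j\ge i-2$ come from $\Ov$, so we may remove them by changing $d$. For $j\le i-3$, the morphism $\partial\colon\Lambda_j[-j-1]\to\tau_{\ge i-1}D$ is zero for degree reasons. Thus $d=0$ by \eqref{trunc}, and $c=0$.

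It follows that $P^i(C)$ injects into $\prod_vH^i(K_v,C)$, and \eqref{les} gives the last assertion.
\end{proof}

\begin{lemma}\label{cont}
Let $Z$ be admissible and let $\beta\colon Z\to\Gm[2]$ be a morphism in $D(K)$. The induced homomorphism $Z(K_v)\to{\rm Br}\,K_v$ has open kernel.
\end{lemma}

\begin{proof}
The homomorphism is evaluation of the class $\beta({\rm id}_Z)\in H^2(Z,\Gm)$. This class vanishes at the origin, hence on the henselization there. So it vanishes on an \'etale neighbourhood having a rational point over the origin. \'Etale maps are open on $K_v$-points.
\end{proof}

Let $C$ be a complex of smooth groups, with a smooth model $\s C$ over an open affine $U\subset X$. For $v\in U$, put $\Omega_v^j=\s C^j(\Ov)$ and $R_v(C)=R\Gamma(\Ov,\s C)$. For $v\notin U$, choose compact open subgroups $\Omega^j_v\subset C^j(K_v)$ forming a subcomplex, and put $R_v(C)=\Omega_v^\bullet$.

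Each $\Omega_v^j$ has a profinite open subgroup with free finitely generated quotient. The cone of $\Omega_v^\bullet\to R_v(C)$ has small cohomology groups, because $H^a(\Ov,\s C^j)=H^a(k(v),\s C^j)$ is small for $a\ge1$. The latter follows from Lang's theorem and a direct computation for lattices. Let $\Delta(C)$ be the cone of $\prod_vR_v(C)\to\mathbf Q(C)$.

\begin{lemma}\label{small}
The groups $H^i(\Delta(C))$ are small.
\end{lemma}

\begin{proof}
Filtering $C$ by degree, we may assume that it is a single smooth group $G$. Let $B_v$ be the cone of $R_v(G)\to R\Gamma(K_v,G)$. There is a distinguished triangle
\begin{equation}\label{tri}
R\Gamma(K,G)\to\bigoplus_vB_v\to\Delta(G).
\end{equation}

\emph{Step 1: the groups are countable.} The groups $H^a(K,G)$ and $G(K_v)/\Omega_v$ are countable. By \eqref{tri}, it remains to treat $H^a(K_v,G)$ for $a\ge1$. Let $L$ be one of the countably many finite Galois extensions of $K_v$. The \v Cech complex of $G$ for $L/K_v$ consists of the $K_v$-points of a complex of smooth groups, which becomes split exact in positive degrees over $L$. So each differential is a smooth map onto the next group of cocycles. The coboundaries are therefore open in the second countable group of cocycles, and the quotient is countable.

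\emph{Step 2: they have finite rank.} Tensor \eqref{tri} with $\Q$. We must show that $G(K)\to\bigoplus_vG(K_v)/\Omega_v$ has kernel and cokernel of finite rank. Let $T$ be the maximal torus of $G^{\sa}$ and let $A=G^{\sa}/T$. The map $G^{\sa}(K_v)\to A(K_v)$ is open with compact target, and $G^\tau/G^{\sa}$ has finite exponent. So the image of $G^\tau(K_v)$ in $G(K_v)/(T(K_v)+\Omega_v)$ is torsion. This quotient therefore has finite rank. It is torsion for $v\in U$, since $\Omega_v\to(G/G^\tau)(K_v)$ then has finite cokernel. Moreover $G(K)/T(K)$ has finite rank, by the Mordell--Weil theorem. We are reduced to $G=T$, where the claim follows from the unit theorem and the finiteness of class numbers.

\emph{Step 3: their $n$-torsion is finite.} The cone of $n$ on $\Delta(G)$ is $\Delta(G_{/n})$, so it suffices to show that the latter has finite cohomology groups. Equivalently, we must show that
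$$
\rho\colon\prod_vH^i(R_v(G_{/n}))\to Q^i(G_{/n})=H^{1-i}(K,(G_{/n})^*)^D
$$
has finite kernel and cokernel for every $i$. The equality is Theorem \ref{theta}(a), and it makes the target a profinite group.

Each factor of the source is also profinite. It is $(\Omega_v)_n$ if $i=-1$. If $i=0$, it contains the profinite group $\Omega_v/n$ with finite index, and we declare this subgroup open. For other $i$ it is finite. Lemma \ref{cont}, applied through $G_n[1]\to G_{/n}$ and $G\to G_{/n}$, shows that $\rho$ is continuous on each factor. Every global class is orthogonal to almost all factors, so $\rho$ is continuous by \eqref{sum}.

The kernel and cokernel of $\rho$ are thus compact Hausdorff groups. They are countable by Step 1, hence finite by Baire's theorem.
\end{proof}

\begin{proposition}\label{closed}
Let $C\in\s D$, $i\in\Z$ and $n\ge1$. The cokernel of $P^i(C)\to Q^i(C)$ is small. The images of $P^i(C)$ and of $Q^i(C)$ in the profinite group $\Pi=(H^{1-i}(K,C^*)_n)^D$ are closed.
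\end{proposition}

\begin{proof}
We may assume that $C$ has smooth terms. The map $\prod_vH^i(R_v(C))\to Q^i(C)$ factors through $P^i(C)$, and it has small cokernel by Lemma \ref{small}. This gives the first assertion. Let $\Pi_0$ be the image of this product in $\Pi$. Since $n\Pi=0$, it has finite index in both images of the statement. So it suffices to prove that $\Pi_0$ is compact.

Let $Z=\Ker(C^i\to C^{i+1})$. Choose a compact open subgroup $Z_v$ of $Z(K_v)\cap\Omega^i_v$; the quotient is finitely generated. Then $Z_v\to H^i(R_v(C))$ has small cokernel. By Lemma \ref{cont}, applied through $Z[-i]\to C$, the image of $Z_v$ in $\Pi$ is compact. It has finite index in the image $\Pi_v$ of $H^i(R_v(C))$, so $\Pi_v$ is compact too. Every global class is orthogonal to almost all $\Pi_v$. Hence summation defines a continuous map $\prod_v\Pi_v\to\Pi$, and its image is $\Pi_0$ by \eqref{sum}.
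\end{proof}

\section{Complexes over $K$}

\begin{proof}[Proof of Theorem \ref{B}]
By Propositions \ref{inj} and \ref{closed}, $\Sha^i(K,C)$ is small. We check that it is torsion. By Lemma \ref{struct}(a), $H^i(k,C)\otimes\Q=H^i(C(k))\otimes\Q$ for $k=K$ or $K_v$. If a cycle $z\in C^i(K)$ is a boundary over $K_v$, then its inverse image in $C^{i-1}$ is a torsor under an admissible group. The class of this torsor is torsion, so a multiple of $z$ is a boundary over $K$.

Put $Q=Q^{i-1}(C)$ and $H=H^{2-i}(K,C^*)$, and let $P\subset Q$ be the image of $P^{i-1}(C)$. Then $\Sha^i(K,C)=Q/P$. By \eqref{sum}, the group $S=\Sha^{2-i}_\wedge(K,C^*)$ is the annihilator of $P$ in the torsion subgroup of $H$. So $\theta\colon Q\to H^D$ induces a pairing $Q/P\times S\to\Q/\Z$. Both groups are torsion, so their divisible subgroups lie in the kernels.

Let $a\in Q$ be orthogonal to $S_n$. The image of $P$ in $(H_n)^D$ is closed by Proposition \ref{closed}, so it is the full annihilator of $S_n$. It therefore contains the image of $a$, and Theorem \ref{theta}(b) gives $a\in P+nQ$. The left kernel is thus contained in $\bigcap_nn(Q/P)$, which is divisible because $Q/P$ is small.

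The right kernel $R$ is the annihilator of $Q$ in the torsion subgroup of $H$. Let $B=\Coker\theta$. The image of $Q$ in $(H_n)^D=H^D/n$ is closed by Proposition \ref{closed}, so $(R_n)^D=B/n$ for every $n$. The dual of $n\colon R_{mn}\to R_m$ is then $n\colon B/m\to B/mn$. This map is injective, because $B$ is torsion-free by Theorem \ref{theta}(b). Hence $nR_{mn}=R_m$ for all $m$ and $n$, and $R$ is divisible.
\end{proof}

To replace $\Sha_\wedge$ by $\Sha$ we need a local statement.

\begin{lemma}\label{local}
Suppose that $C$ is isogenous to a direct sum $C_0$ of a 1-motive, a lattice in degree $0$ and shifts of tori. Then, for every $v$, the map
$$
\lambda_C\colon H^1(K_v,C^*)\to H^0(K_v,C)^D
$$
is injective. Moreover $\Sha^1_\wedge(K,C^*)=\Sha^1(K,C^*)$.
\end{lemma}

\begin{proof}
We omit $K_v$ from the notation and use the following observation.

\smallskip
$(*)$ \emph{Let $D'\to D\to D''$ be a distinguished triangle with $\lambda_{D'}$ and $\lambda_{D''}$ injective. Suppose that every character of the image of $H^0(D'')\to H^1(D')$ is induced by an element of $H^0(D'^*)$. Then $\lambda_D$ is injective.}
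\smallskip

Indeed, an element $x\in\Ker\lambda_D$ comes from some $x''\in H^1(D''^*)$, and $\lambda(x'')$ factors through that image. Subtracting the boundary of an element of $H^0(D'^*)$, we may assume $\lambda(x'')=0$. Then $x''=0$ and $x=0$.

Let $F\in\s D_f$. If its cohomology lies in degrees $\le-2$, Lemma \ref{van} identifies $\lambda_F$ with the corresponding map for $\s H^{-2}(F)[2]$. This is a bijection of finite groups by Theorem \ref{ros}(b). In the same way, $\lambda_F$ is injective if the cohomology lies in degree $-1$ only, or in degrees $\ge0$. Apply $(*)$ to $\tau_{\le-2}F\to\tau_{\le-1}F\to\s H^{-1}(F)[1]$, and then to $\tau_{\le-1}F\to F\to\tau_{\ge0}F$. We find that $\lambda_F$ is injective for every $F\in\s D_f$.

Next we claim that $\lambda_{C_0}$ is injective and that $H^0(C_0^*)\to(H^1(C_0)_n)^D$ is surjective for every $n$. We treat the summands separately. For a shifted torus or a lattice in degree $0$, the group $H^1(C_0)_n$ is finite. The local pairings are nondegenerate in all degrees, by Theorem \ref{ros}(b) and because $K_v$ has strict cohomological dimension $2$. The claim follows in these cases.

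For a 1-motive $N$, the profinite completion of $H^0(N)$ is the Pontryagin dual of the discrete group $H^1(N^*)$ \cite[Theorem 2.3]{HS}. So $\lambda_N$ is injective. The same theorem for $N^*$ shows that $H^0(N^*)\to(H^1(N)_n)^D$ is continuous with dense image. The source has a subgroup of finite index which is a quotient of the compactly generated group of $K_v$-points of a semi-abelian variety. The image is therefore compact, and the claim is proved.

Choose an isogeny $C_0\to C$, with cone $F$ killed by $n$. The image of $H^0(F)$ lies in $H^1(C_0)_n$, so $(*)$ shows that $\lambda_C$ is injective. Thus $\Sha^1_\wedge(K,C^*)$ is the torsion subgroup of $\Sha^1(K,C^*)$. Now $C_0^*$ is quasi-isomorphic to a complex of admissible groups, so $\Sha^1(K,C_0^*)$ is torsion by Theorem \ref{B}. Multiplication by $n$ on $\Sha^1(K,C^*)$ factors through this group, so $\Sha^1(K,C^*)$ is torsion as well.
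\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The first assertion follows from Theorem \ref{B} and Lemmas \ref{isog}(b) and \ref{local}.

Assume that $\Sha^1(K,A)$ is finite. It suffices to show that both groups have finite exponent, for then the kernels vanish and $\Sha^1(K,M)$ is finite. This property is invariant under isogeny. It holds for tori and lattices by restriction and corestriction. By Lemma \ref{isog}(b), it remains to treat a 1-motive $N=(\Lambda\to S)$ whose abelian part $A'$ is an isogeny factor of $A$; both $M'$ and $M'^*$ are of this kind.

Let $e\geq1$ kill $\Sha^1(K,A')$. Let $d$ be the degree of a Galois extension splitting $\Lambda$ and the maximal torus $T$ of $S$. Then $d$ kills $\Sha^2(K,\Lambda)$, $H^1(K_v,\Lambda)$ and $H^1(K,T)$. If $a\in\Sha^1(K,N)$, then $da$ comes from some $s\in H^1(K,S)$, and $ds\in\Sha^1(K,S)$. So $eds$ comes from $H^1(K,T)$, and $d^3ea=0$.
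\end{proof}

\begin{corollary}\label{affine}
Let $C$ be a bounded complex of affine algebraic groups. For every $i$, the pairing $\Sha^i(K,C)\times\Sha^{2-i}(K,C^*)\to\Q/\Z$ is a perfect pairing of finite groups. In the exact sequence \eqref{les}, $\theta^i_C$ identifies $Q^i(C)$ with a subgroup of $H^{1-i}(K,C^*)^D$ with uniquely divisible quotient.
\end{corollary}

\begin{proof}
By Lemma \ref{isog}(a), a positive multiple of ${\rm id}_C$ factors through a sum of shifts of tori $R=\Res_{L/K}\Gm$, with $L/K$ finite separable. All Tate--Shafarevich groups of $R$ and $R^d$ vanish, so those of $C$ and $C^*$ have finite exponent. Theorem \ref{B} and Lemma \ref{local}, applied to $C[i-1]$, give the first assertion.

The only nonzero groups $Q^j(R)$ are $Q^0(R)$, the id\`ele class group of $L$, and $Q^2(R)=\Q/\Z$. The first has no nonzero divisible subgroup, and the second is detected by the norm character. By Theorem \ref{theta}(b), $\theta_R$ is injective. So the divisible group $\Ker\theta^i_C$ has finite exponent and vanishes. Now \eqref{kum} shows that $\theta^i_C$ is bijective modulo every $n$. Its torsion-free cokernel is therefore divisible.
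\end{proof}

For $C=\Gm$ and $i=0$ the quotient is $\widehat\Z/\Z$. This is the defect which the completions in the sequences of \cite{Ro,DH2} remove.

\begin{corollary}\label{BM}
Let $W$ be a torsor under an algebraic $K$-group $G$ whose abelian part has finite $\Sha^1$. Put ${\rm Br}\,W=H^2(W,\Gm)$.
\begin{enumerate}
\item[(a)] Suppose that some $w\in W(\A_K)$ is orthogonal to all classes of ${\rm Br}\,W$ which become constant over every $K_v$. Then $W(K)\ne\emptyset$.
\item[(b)] $W(K)$ is dense in the Brauer--Manin set $W(\A_K)^{\rm Br}$.
\end{enumerate}
\end{corollary}

\begin{proof}
(a) Let $0\to G\to E\to\Z\to0$ be the extension whose fibre over $1$ is $W$. View $w$ in $P^0(E)$. Its image in $P^0(\Z)$ is global, so its image in $Q^0(E)$ comes from some $c\in Q^0(G)$.

Let $x\in\Sha^1(K,G^*)$. Since $H^3(K,\Gm)=0$, it lifts to $\tilde x\in H^1(K,E^*)$. The resulting morphism $E\to\Gm[2]$ sends the inclusion $W\to E$ to a class $\alpha\in{\rm Br}\,W$. Over each $K_v$ the class $\tilde x$ comes from $\Z^*=\Gm[1]$, so $\alpha$ becomes constant. By naturality and \eqref{sum},
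$$
\theta_G(c)(x)=\theta_E(w)(\tilde x)=\sum_v{\rm inv}_v\,\alpha(w_v)=0.
$$
By Theorem \ref{A}, $c$ maps to zero in $\Sha^1(K,G)$, so it comes from some $g\in G(\A_K)$. Then $w-g$ vanishes in $Q^0(E)$. It therefore lies in $E(K)$, and in the fibre over $1$.

(b) By (a) we may assume $W=G$. Each $x\in H^1(K,G^*)$ gives a class in ${\rm Br}\,G$ as above. So a point $w\in G(\A_K)^{\rm Br}$ maps into the divisible group $\Ker\theta^0_G$. This group lies in $G(\A_K)/G(K)$, because $\Sha^1(K,G)$ is finite.

Let $\Omega\subset G(\A_K)$ be an open subgroup and put $B=G(\A_K)/(G(K)+\Omega)$. Let $T$ and $A$ be the toric and abelian parts of $G^{\sa}=nG$. The image of $T(\A_K)$ in $B$ is finitely generated, by the finiteness of class numbers. The map $G^{\sa}(\A_K)\to A(\A_K)$ is open with compact target, so the image of $G^{\sa}(\A_K)$ in $B$ is finitely generated too. This image contains $nB$, so $B$ has no nonzero divisible subgroup. Hence $w\in G(K)+\Omega$.
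\end{proof}

\section{A counterexample}

The use of a trace condition below is due to Jossen and Perucca \cite{JP}; compare Jossen's semi-abelian variety over $\Q$ with infinite $\Sha^2$ \cite{Jo}. We take the trace modulo $\ell$, and we use an ordinary elliptic curve in order to reach $\ell=p$.

\begin{proof}[Proof of Theorem \ref{C}]
We must find $G$ with $\Sha^0(K,G^*)=0$ and $\Sha^2(K,G)/\ell\ne0$. By Weil restriction and Shapiro's lemma, we may replace $K$ by a finite separable extension.

Let $E$ be an ordinary elliptic curve over $\mathbb F_p$, with Frobenius endomorphism $\varphi$. The group $E(\bar K)$ has infinite rank \cite[Theorem 10.1]{FJ}, and each of its points becomes separable after applying a power of $\varphi$. So we may assume that $E(K)$ has rank $r\ge4$. Choose independent points $P_1,\dots,P_r\in E(K)$.

Let $V_v$ be the $\Z_\ell$-module generated by the images of the $P_j$ in the pro-$\ell$ factor of the profinite group $E(K_v)$. We claim that $V_v$ can be generated by fewer than $r$ elements. If $\ell\ne p$, it is a finite subgroup of $E(K_v)$, so two elements suffice.

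If $\ell=p$, the torsion subgroup of $V_v$ is cyclic. The formal group of $E$ has height one, so $\varphi$ acts on it, and hence on an open subgroup of $E(K_v)$, by a scalar $\alpha\in\Z_p$. Thus $V_v\otimes\Q$ is a quotient of $(E(K)\otimes\Q_p)/(\varphi-\alpha)$. This space has dimension at most $r/2$, since $E(K)\otimes\Q$ is a vector space over the quadratic field $\Q(\varphi)$. So $r/2+1<r$ elements suffice, and the claim is proved.

Consequently, for every $v$, there is a relation
\begin{equation}\label{rel}
a_1P_1+\dots+a_rP_r=0\quad\text{in }V_v,
\end{equation}
with coefficients in $\Z_\ell$ and some $a_h\in\Z_\ell^\times$.

Embed the group $Y'$ of integral $r\times r$ matrices in $E^r(K)$ by $m\mapsto m\cdot(P_1,\dots,P_r)^t$. Let $Y\subset Y'$ be the subgroup, of index $\ell$, of matrices with trace divisible by $\ell$. Regard $Y$ as a constant lattice. The 1-motive $(Y\to E^r)$ is the dual $G^*$ of a semi-abelian variety $G$. We have
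$$
H^0(K,G^*)=E^r(K)/Y\ \subset\ E^r(K_v)/Y=H^0(K_v,G^*),
$$
so $\Sha^0(K,G^*)=0$.

Fix $v$ and $s\ge1$. Let $m\in Y'$ have $h$-th row congruent to $(a_1,\dots,a_r)$ modulo $\ell^s$, and all other rows zero. Its trace is prime to $\ell$, so it generates $Y'/Y$. By \eqref{rel}, $m\in\ell^sE^r(K_v)$. Hence the elements of $Y'/Y\simeq\Z/\ell$ are divisible by every positive integer in $H^0(K_v,G^*)$. They are therefore orthogonal to the torsion group $H^1(K_v,G)$.

Thus $Y'/Y\subset\Sha^0_\wedge(K,G^*)$. The latter group is finite, being a torsion subgroup of $E^r(K)/Y$. By Theorem \ref{B} with $i=2$, it embeds in $\Sha^2(K,G)^D$. So $\Sha^2(K,G)$ has a character of order $\ell$.
\end{proof}

\end{document}
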